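\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\def\R{\mathbb R}
\def\GR{{\cal G}}
\def\e{\epsilon}
\def\ad{\mathop{\rm ad}\nolimits}

\title{Group theoretical approach to potentials\\ with several known levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized B\"acklund transformation of Cari\~nena, Fern\'andez and Ramos
contains an arbitrary function and acts at a single energy. We extend it to a
transformation which carries up to five solutions, with different energies,
into solutions of one Schr\"odinger equation with prescribed energies. A
formula involving hyperelliptic integrals gives six levels, again with an
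arbitrary function. Earlier general formulas gave three. We then prove that six
is optimal: for every $N$, the least number of auxiliary first order
differential equations in a construction of $N$ levels from an arbitrary
function is $\max(N-6,0)$. Regular potentials on the line with four and six
known bound states are given as examples.
\end{abstract}

\section{Introduction}

Many constructions of solvable Hamiltonians $-d^2/dx^2+V(x)$ are best expressed
through the logarithmic derivatives $w=\psi'/\psi$ of the wave functions. To
know solutions at $N$ energies is then to know functions $w_1,\dots,w_N$ with
\begin{equation}\label{sys}
w_i'+w_i^2=V(x)-E_i\,,\qquad i=1,\dots,N\,.
\end{equation}
We call this an \emph{$N$-level system}. Cari\~nena, Fern\'andez and Ramos
\cite{CFR} studied the $SL(2,\R)$--valued curves which preserve the form of one
such equation. Their main theorem generalizes the finite difference algorithm
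of \cite{FHM} by admitting an arbitrary function, and it was later extended to
$GL(2,\R)$--valued curves \cite{CR08}. As they point out, this freedom has a
cost: only \emph{one} level of the new potential is known.

Potentials which contain an arbitrary function have also been studied in the
theory of quasi-exact solvability. General formulas for two levels are due to
Tkachuk \cite{Tk} and to Dolya and Zaslavskii \cite{DZ}; see \cite{Mon} for a
recent approach. Kuliy and Tkachuk \cite{KT} solved the case of three levels,
which was pursued in \cite{DNV,Voz}. They asked whether more levels can be
reached, and for four levels they were left with an unsolved differential
equation. We know of no general formula beyond three. The familiar
quasi-exactly solvable families \cite{Tur} may have many known levels, but they
depend on finitely many parameters.

Here we extend the theorem of \cite{CFR} to several energies, and we use the
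extension to answer the question of \cite{KT}. The general $N$-level system is
obtained from one arbitrary function for $N=4$, $5$ and $6$, with the coordinate
given in parametric form. For larger $N$, exactly $N-6$ auxiliary first order
equations are needed. The final quadratures which give the coordinate and the
wave functions $\exp\int w_i$ are not included in this count.

The plan is the following. Section 2 recalls the theorem of \cite{CFR} and
enlarges the group by changes of variable. In Section 3 we find the elements of
the enlarged group which produce an $N$-level system, and we solve the resulting
conditions for $N\le5$. Section 4 treats six levels. In Section 5 we determine
the least number of auxiliary equations for every $N$. These results are local.
Section 6 applies them to obtain potentials which are regular on the whole line
and have normalizable known states. Section 7 contains the conclusions.

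\section{Riccati equations under the group action and changes of variable}

Functions are smooth and, unless otherwise stated, real. The group $\GR$ of
$SL(2,\R)$--valued curves acts on functions by pointwise M\"obius
transformations, and thereby on Riccati equations \cite{CR99}. The result to be
extended is the following.

\begin{theorem}[{\cite[Section 5]{CFR}}]\label{thCFR}
Let $w'+w^2=V-\e$ and $v'+v^2=V+1/\gamma^2-\e$, where the functions $\gamma$ and
$w-v$ do not vanish. Then
\[
\bar w=-v-\frac{1/\gamma^2}{w-v}+\frac{\gamma'}{\gamma}
\quad\text{satisfies}\quad
\bar w'+\bar w^2=V-2\Big(\frac{\gamma'}{\gamma}v+v'\Big)
+\frac{\gamma''}{\gamma}-\e\,.
\]
\end{theorem}

We shall use the larger group $\widehat\GR$ of pairs formed by a
$GL(2,\R)$--valued curve and a change of the independent variable. Combining
Darboux transformations with changes of variable is a known device, see e.g.\
\cite{ST}. Our first lemma is the classical Liouville transformation, written
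for Riccati equations. A dot denotes the derivative with respect to a
parameter $t$.

\begin{lemma}\label{liou}
Given functions $k_0,k_1,k_2,k_3$ of $t$ with $k_2k_3>0$, put
\begin{equation}\label{norm}
\tau=\pm\sqrt{k_2k_3}\,,\quad \mu=\frac{\tau}{k_3}\,,\quad
\lambda=-\frac1{2\tau}\Big(k_1+\frac{\dot\mu}{\mu}\Big)\,,\quad
\bar V=\lambda^2+\frac{\dot\lambda}{\tau}-\frac{k_0}{k_3}\,,
\end{equation}
and $\bar x=\int\tau\,dt$. The function $\bar w=\lambda-\mu u$ satisfies
$d\bar w/d\bar x+\bar w^2=\bar V-E$ if and only if
\begin{equation}\label{pencil}
\dot u=k_0+k_1u+k_2u^2+k_3E\,.
\end{equation}
Every quadruple $(\tau,\mu,\lambda,\bar V)$ with $\tau\mu\ne0$ comes from a
unique choice of the $k_j$ and of the sign.
\end{lemma}

\begin{proof}
Since $\tau\mu=k_2$ and $\tau=\mu k_3$, substitution gives
\[
\dot{\bar w}+\tau(\bar w^2-\bar V+E)=-\mu\,(\dot u-k_0-k_1u-k_2u^2-k_3E)\,.
\]
Equations (\ref{norm}) can be solved successively for $k_3,k_2,k_1,k_0$.
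\end{proof}

The wave function which corresponds to $\bar w$ is
\begin{equation}\label{wave}
\bar\psi=|\mu|^{-1/2}\exp\Big(-\int\big(\tfrac12k_1+k_2u\big)\,dt\Big)\,.
\end{equation}

We also need the infinitesimal form of (\ref{sys}). On $\R^N$, with
$\partial_i=\partial/\partial w_i$, let
\[
L_-=\sum\partial_i\,,\quad L_0=\sum w_i\partial_i\,,\quad
L_+=\sum w_i^2\partial_i\,,\quad K=\sum E_i\partial_i\,,\quad C=L_++K\,.
\]
The $N$-level systems are the integral curves of the fields $V(x)L_--C$. We have
\begin{gather}
[L_-,L_0]=L_-,\quad [L_-,L_+]=2L_0,\quad [L_0,L_+]=L_+,\quad
[L_-,K]=0,\quad [L_0,K]=-K,\label{comm}\\
\ad_{L_+}^3K=0\,,\qquad \ad_K^3L_+=0\,.\label{serre}
\end{gather}
Let $\mathfrak g$ be the Lie algebra generated by $L_-$ and $C$. It contains
$L_0$, $L_+$ and $K$, because $[L_-,C]=2L_0$ and $[L_0,C]=L_+-K$. It is finite
dimensional, since it lies in the span of the $w_i^j\partial_i$ with $j\le2$.

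\begin{lemma}\label{span}
If the $E_i$ are distinct, $\mathfrak g$ spans the tangent space at every point
of $\R^N$. Hence a function on an open subset of $\R^N$ which is constant along
all $N$-level systems with these energies is locally constant.
\end{lemma}

\begin{proof}
The fields $K_n=\sum E_i^n\partial_i$ satisfy $[K_n,[K,L_+]]=2K_{n+1}$, so they
belong to $\mathfrak g$. They span $\R^N$ by Vandermonde's determinant. A
function as in the statement is annihilated by $L_-$ and $C$, and therefore by
$\mathfrak g$.
\end{proof}

\section{Group elements acting on several levels at once}

Let us start from functions $w_1,\dots,w_N$ with
\begin{equation}\label{init}
w_i'+w_i^2=V(x)-\e_i\,.
\end{equation}
The $\e_i$ are allowed to depend on $x$, so the $w_i$ may even belong to
different Hamiltonians. We look for a single element of $\widehat\GR$ which
carries all of them into an $N$-level system with prescribed constant energies
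$E_i$. As in \cite{CFR}, we take the lower left entry of the matrix to be
non-vanishing. The element then has the form
\begin{equation}\label{elem}
\bar w_i=\lambda-\frac{\mu}{w_i-v}\,,\qquad d\bar x=\tau\,dx\,,\qquad
\tau\mu\neq0\,.
\end{equation}
Put
\[
U=v'+v^2-V\,,\qquad s_i=w_i-v\,,\qquad u_i=1/s_i\,.
\]
Thus $V+U$ is an intermediate potential. From (\ref{init}) we get
$s_i'=-s_i^2-2vs_i-U-\e_i$, that is,
\[
u_i'=1+2vu_i+(U+\e_i)u_i^2\,.
\]
By Lemma~\ref{liou} with $t=x$, the $\bar w_i$ form an $N$-level system with
potential $\bar V$ precisely when the right hand side equals
$k_0+k_1u_i+k_2u_i^2+k_3E_i$ for every $i$, where the $k_j$ correspond to
$(\tau,\mu,\lambda,\bar V)$. Write
\[
k_0=1+c_2\,,\qquad k_1=2v+c_1\,,\qquad k_2=U+c_0\,,\qquad k_3=\kappa\,,
\]
and multiply by $s_i^2$. The condition becomes a linear algebraic system, and we
have obtained the following result.

\begin{theorem}\label{thgen}
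Let $w_1,\dots,w_N$ satisfy (\ref{init}), and let $v$ be a function such that no
$s_i=w_i-v$ vanishes. Suppose that the functions $c_0,c_1,c_2,\kappa$ satisfy
\begin{equation}\label{cond}
\e_i=c_0+c_1s_i+(c_2+\kappa E_i)\,s_i^2\,,\qquad i=1,\dots,N\,,
\end{equation}
and $\kappa(U+c_0)>0$. Put
\[
\tau=\pm\sqrt{\kappa(U+c_0)}\,,\qquad \mu=\frac\tau\kappa\,,\qquad
\lambda=-\frac1{2\tau}\Big(2v+c_1+\frac{\mu'}{\mu}\Big)\,.
\]
Then (\ref{elem}) is an $N$-level system in the variable $\bar x$, with energies
$E_i$ and potential
\[
\bar V=\lambda^2+\frac{\lambda'}{\tau}-\frac{1+c_2}{\kappa}\,.
\]
Conversely, every element (\ref{elem}) which carries the $w_i$ into an $N$-level
system with energies $E_i$ is obtained in this way.
\end{theorem}

\begin{corollary}
Theorem~\ref{thCFR} is the case of Theorem~\ref{thgen} in which
$\e_i=E_i=\e$ for all $i$, $c_0=\e$, $c_1=0$, $c_2=-\kappa\e$, $\kappa=\gamma^2$
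and $\tau=1$.
\end{corollary}

\begin{proof}
Condition (\ref{cond}) holds identically, and $\tau^2=1$ is the equation
$v'+v^2=V+1/\gamma^2-\e$. We get $\mu=1/\gamma^2$ and
$\lambda=-v+\gamma'/\gamma$. Hence
$\bar V=\lambda^2+\lambda'-U=V-2(v\gamma'/\gamma+v')+\gamma''/\gamma$.
\end{proof}

Theorem~\ref{thgen} can also be written for wave functions. If
$w_i=\psi_i'/\psi_i$, the logarithmic derivative of $s_i\psi_i$ is
$-v-(U+\e_i)/s_i$. Then (\ref{wave}) and (\ref{cond}) give, up to a constant
factor,
\[
\bar\psi_i=|\mu|^{-1/2}
\exp\Big(\int\big(\tfrac12c_1+(c_2+\kappa E_i)s_i\big)dx\Big)
\Big(-\frac d{dx}+v\Big)\psi_i\,.
\]
In the situation of the Corollary this is the operator $\gamma(-d/dx+v)$ of
\cite{CFR}.

The system (\ref{cond}) has four unknowns, which leaves room for different
energies. We write determinants by displaying a typical row, and we set
$\Lambda=\det(1,s_i,s_i^2,E_is_i^2)_{i\le4}$.

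\begin{theorem}\label{th345}
Let the $E_i$ be any distinct numbers, and let the $w_i$ take pairwise distinct
values. The system (\ref{cond}) is solved algebraically in each of the following
cases.
\begin{itemize}
\item[(i)] $N=3$, $\bar x=x$, and $v$ is arbitrary. Here (\ref{cond}) gives
$c_0,c_1,c_2$ as affine functions of $\kappa$, and $\kappa$ is a root of the
quadratic equation $\kappa(U+c_0)=1$.
\item[(ii)] $N=4$, and $v$ is arbitrary with $\Lambda\ne0$. Here Cramer's rule
applies.
\item[(iii)] $N=5$, and $w_5$ is arbitrary, with $\e_5=V-w_5'-w_5^2$. Here $v$ is
a root, with $\Lambda\neq0$, of the quadratic equation
\begin{equation}\label{quad}
\det\big(1,\;w_i,\;w_i^2,\;E_i(w_i-v)^2,\;\e_i\big)_{i\le5}=0\,.
\end{equation}
\end{itemize}
Wherever the chosen root is real and smooth, the $s_i$ do not vanish and
$\kappa(U+c_0)>0$, Theorem~\ref{thgen} gives an $N$-level system with energies
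$E_i$.

Conversely, let $\bar w_i$ be any such system, with pairwise distinct values at
a point $\bar x_0$. In case (i) take $x_0=\bar x_0$. In the other cases assume
that the cross-ratios of $w_1,\dots,w_4$ at $x_0$ and of
$\bar w_1,\dots,\bar w_4$ at $\bar x_0$ are equal and have non-zero derivatives.
Assume also that the M\"obius map sending $w_i(x_0)$ to $\bar w_i(\bar x_0)$,
$i\le3$, sends $\infty$ neither to $\infty$ nor, in case (iii), to
$\bar w_5(\bar x_0)$. Then the system $\bar w_i$ is obtained in this way near
$\bar x_0$. The root used in (i) or (iii) is simple if, respectively,
\begin{equation}\label{simple}
\sum_{i}\frac{E_i}{\prod_{j\ne i}(\bar w_i-\bar w_j)}\ne1
\qquad\text{or}\qquad
\det(1,\bar w_i,\bar w_i^2,E_i,E_i\bar w_i)\ne0\,.
\end{equation}
\end{theorem}

\begin{proof}
The columns $1,s_i,s_i^2$ are independent and span the same space as
$1,w_i,w_i^2$. This gives (i) and (ii), and it shows that (\ref{quad}) is the
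compatibility condition of the five equations when $\Lambda\neq0$.

For the converse in cases (ii) and (iii), define $\bar x(x)$ by equating the
cross-ratios. In all cases the M\"obius map which sends $w_i(x)$ to
$\bar w_i(\bar x)$ for $i\le3$ has the form (\ref{elem}) near $x_0$. If $N\geq4$
it also sends $w_4$ to $\bar w_4$. If $N=5$ we choose as $w_5$ the preimage of
$\bar w_5$. Now the converse part of Theorem~\ref{thgen} applies. The
cross-ratio is invariant under $L_-,L_0,L_+$, so its derivative can be non-zero
only if $\det(1,\bar w_i,\bar w_i^2,E_i)_{i\le4}\ne0$. Dividing the rows of
$\Lambda$ by $s_i^2$ and using $\bar w_i=\lambda-\mu u_i$, we obtain
$\Lambda\neq0$.

In case (i) let $b=\partial c_0/\partial\kappa$. By (\ref{cond}), $b$ is the
leading coefficient of the quadratic polynomial taking the values $-E_i$ at the
points $u_i$. Since $\kappa=1/\mu$, the sum in (\ref{simple}) equals
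$-b\kappa^2$. The derivative of $\kappa(U+c_0)$ with respect to $\kappa$ at the
root is $(1+b\kappa^2)/\kappa$, which proves the first criterion. In case (iii),
by (\ref{cond}), the derivative of (\ref{quad}) with respect to $v$ is
$-2\kappa\det(1,s_i,s_i^2,E_is_i,E_is_i^2)$. Dividing the rows by $s_i^2$ gives
the second criterion.
\end{proof}

Both conditions (\ref{simple}) hold for generic values $\bar w_i$. Indeed, the
sum is homogeneous of degree $-2$, and the determinant is of Vandermonde type
when $\bar w_i=E_i^2$. Simple real roots persist under perturbation, so the
arbitrary function is generically restricted by inequalities only.

\section{Six levels and hyperelliptic integrals}

For six levels we shall change coordinates in the space of the $w_i$. The new
coordinates come from Jacobi's polynomial description of divisors on a
hyperelliptic curve \cite{Mum}, familiar from finite-gap theory \cite{Dub}. Six
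branch points are placed at the energies, and a seventh is allowed to move. The
arbitrary function is then introduced as in Monge's classical method of
envelopes. From now on we omit the bars of Lemma~\ref{liou}.

Fix distinct $E_1,\dots,E_6$. For $\sigma=\pm1$ and $a\in\R$ let
\[
P(z)=\prod_{i=1}^6(z-E_i)\,,\qquad R(z)=\sigma(z-a)P(z)\,.
\]
A \emph{configuration} consists of $\sigma$, $a$ and three points
$(z_j,\eta_j)\in\mathbb C^2$ such that the $z_j$ are distinct,
$\eta_j^2=R(z_j)\ne0$, and the set of the three points is invariant under complex
conjugation. Configurations form a real manifold of dimension four, with local
coordinates $a,z_1,z_2,z_3$ (real and imaginary parts being understood for a
conjugate pair). We define
\begin{gather*}
\alpha(z)=\prod_{j}(z-z_j)\,,\qquad d_j=z_j-a\,,\qquad
\rho_j=\frac{\eta_j}{\alpha'(z_j)}\,,\qquad
u(z)=\sum_j\frac{\rho_j}{z-z_j}\,,\\
g_j=\frac{R'(z_j)}{R(z_j)}-\sum_{l\ne j}\frac2{z_j-z_l}\,,\qquad
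\Sigma_j=\sum_{l\ne j}\frac{\rho_l}{z_j-z_l}\,,\qquad
\xi_j=\tfrac12g_j\rho_j-\Sigma_j\,.
\end{gather*}
The numbers $u_i=u(E_i)$ are real. If $G=R/\alpha^2$, then near $z_j$
\begin{equation}\label{poles}
u^2=\frac{\rho_j^2}{(z-z_j)^2}+\frac{2\rho_j\Sigma_j}{z-z_j}+O(1)\,,\qquad
G=\frac{\rho_j^2}{(z-z_j)^2}+\frac{\rho_j^2g_j}{z-z_j}+O(1)\,.
\end{equation}

\begin{lemma}\label{motion}
Along a curve of configurations, the six equations
\begin{equation}\label{six}
\dot u_i=k_0+k_1u_i+k_2u_i^2+k_3E_i
\end{equation}
hold if and only if, with $\nu_0=-\sigma k_3$ and some function $\nu_1$, we have
for $j=1,2,3$
\begin{gather}
\dot z_j=\rho_j\,(k_2+\nu_0+\nu_1/d_j)\,,\label{A}\\
(k_2-\nu_0)\,d_j\xi_j-k_1d_j-\nu_1\,(\xi_j+u(a))=\dot a/2\,,\label{B}\\
k_0=-\sigma\Big(\nu_1+\nu_0\Big(2\sum_l z_l-\sum_i E_i-a\Big)\Big)\,.\label{K0}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Phi(z)=\dot u-k_0-k_1u-k_2u^2-k_3z$. Then $\alpha^2\Phi$ is a polynomial of
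degree at most $7$, in which $z^7$ has coefficient $-k_3$. It vanishes at all the
$E_i$ if and only if
\[
\Phi=\nu G\,,\qquad \nu(z)=\nu_0+\frac{\nu_1}{z-a}\,,
\]
for some $\nu_1$. The difference $\Phi-\nu G$ is bounded at infinity and can have
poles only at the $z_j$. Its vanishing at infinity is (\ref{K0}). By
(\ref{poles}), the absence of double poles is (\ref{A}), and the vanishing of the
residues is
\begin{equation}\label{res}
\frac{\dot\rho_j}{\rho_j}=k_1+2k_2\Sigma_j+\rho_jg_j\nu(z_j)
-\frac{\nu_1\rho_j}{d_j^2}\,.
\end{equation}
On the other hand, the definition of $\rho_j$ gives
\[
\frac{\dot\rho_j}{\rho_j}=\frac12g_j\dot z_j
+\sum_{l\ne j}\frac{\dot z_l}{z_j-z_l}-\frac{\dot a}{2d_j}\,.
\]
We insert (\ref{A}) and use
$\frac1{d_l(z_j-z_l)}=\frac1{d_j}\big(\frac1{d_l}+\frac1{z_j-z_l}\big)$ and
$\sum_l\rho_l/d_l=-u(a)$. The result is
\[
\frac{\dot\rho_j}{\rho_j}
=(k_2+\nu(z_j))\big(\tfrac12g_j\rho_j+\Sigma_j\big)
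-\frac{\nu_1u(a)+\dot a/2}{d_j}-\frac{\nu_1\rho_j}{d_j^2}\,.
\]
Thus, given (\ref{A}), equation (\ref{res}) is equivalent to
$(k_2-\nu(z_j))\xi_j=k_1+(\nu_1u(a)+\dot a/2)/d_j$, which is (\ref{B}).
\end{proof}

If $\dot a=\nu_1=k_1=0$, $k_2=k_3=1$ and $\sigma=-1$, then (\ref{A}) reduces to
Dubrovin's equations, and $V=-k_0$ is the trace formula for a three-gap
potential. We now integrate the equations when $a$ is not constant. Put
\[
\Delta=\det(d_j\xi_j,\,d_j,\,\xi_j+u(a))\,,\qquad
\Delta_0=\det(d_j\xi_j,\,d_j,\,1)\,.
\]
If $\Delta\ne0$, the linear system (\ref{B}) determines $k_2-\nu_0$, $k_1$ and
$\nu_1$. They are real, since conjugation permutes the equations, and
\begin{equation}\label{nu1}
\nu_1=-\frac{\Delta_0}{2\Delta}\,\dot a\,.
\end{equation}
Near a given configuration, with points $z_j^0$, we introduce the real functions
\[
I_0=\sum_j\int_{z_j^0}^{z_j}\frac{(z-a)\,dz}{\eta}\,,\qquad
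I_1=-\frac12\sum_j\int_{z_j^0}^{z_j}\frac{dz}{\eta}\,,\qquad
I_2=-\frac14\sum_j\int_{z_j^0}^{z_j}\frac{dz}{(z-a)\eta}\,,
\]
where $\eta$ is the branch of $\sqrt{R(z)}$ which equals $\eta_j$ at $z_j$. We
also put
\[
J=I_2-\frac{\Delta_0}{4\alpha(a)\Delta}\,.
\]
Since $\partial_aI_0=I_1$ and $\partial_aI_1=I_2$, along any curve we have
\begin{equation}\label{dI}
\dot I_0=I_1\dot a+\sum_j\frac{d_j\dot z_j}{\eta_j}\,,\qquad
\dot I_1=I_2\dot a-\frac12\sum_j\frac{\dot z_j}{\eta_j}\,.
\end{equation}
The first sum is the coefficient of $z^2$ in the quadratic polynomial which takes
the values $d_j\dot z_j/\rho_j$ at the $z_j$. Therefore
\begin{equation}\label{E1}
\dot I_0=I_1\dot a\quad\Longleftrightarrow\quad
\dot z_j=\rho_j(n_0+n_1/d_j)\ \text{ for some $n_0,n_1$ and all $j$.}
\end{equation}
When this holds, the identities $\sum1/\alpha'(z_j)=0$ and
$\sum1/(d_j\alpha'(z_j))=-1/\alpha(a)$ turn the second equation (\ref{dI}) into
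\begin{equation}\label{E2}
\dot I_1=I_2\dot a+\frac{n_1}{2\alpha(a)}\,.
\end{equation}

\begin{theorem}\label{th6}
Let $f(a)$ be an arbitrary function. Consider a curve of configurations,
parametrized by $t=a$ and with $\Delta\neq0$, which satisfies the three finite
equations
\begin{equation}\label{monge}
I_0=f(a)\,,\qquad I_1=f'(a)\,,\qquad J=f''(a)\,.
\end{equation}
Define $k_2-\nu_0$, $k_1$ and $\nu_1$ by (\ref{B}). Put
$k_2+\nu_0=\dot z_1/\rho_1-\nu_1/d_1$ and $k_3=-\sigma\nu_0$, and define $k_0$ by
(\ref{K0}). Wherever $k_2k_3>0$, the formulas (\ref{norm}) together with
\[
w_i=\lambda-\mu\,u(E_i)\,,\qquad x=\int\tau\,da\,,
\]
give a six-level system with energies $E_1,\dots,E_6$.

Conversely, there is a dense open set ${\cal U}\subset\R^6$ such that every
six-level system with these energies and with $w(x_0)\in{\cal U}$ is obtained in
this way near $x_0$, whatever its potential. The configuration at $x_0$ and the
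sign of $\tau$ depend only on $w(x_0)$. The Jacobian
$\partial(I_0,I_1,J)/\partial(z_1,z_2,z_3)$ is non-zero there, so that
(\ref{monge}) gives the $z_j$ as fixed analytic functions of $a,f,f',f''$.
\end{theorem}

\begin{proof}
Assume (\ref{monge}). Then $\dot I_0=I_1$, so (\ref{E1}) and (\ref{E2}) apply. As
$\dot I_1=J$, we get $n_1=-\Delta_0/(2\Delta)$, which is $\nu_1$ by (\ref{nu1}).
Hence $n_0=k_2+\nu_0$, and (\ref{A}) holds for all $j$. The first assertion
follows from Lemmas~\ref{motion} and~\ref{liou}. We prove the converse in four
steps.

\emph{Step 1. Neither $\Delta$ nor $\Delta_1=\det(1,z_j,\xi_j)$ vanishes on an
open set of configurations.} Both are algebraic functions of $a,z_1,z_2,z_3$. If
one of them vanished on an open set, so would all its analytic continuations.
Fix generic $a,z_2,z_3$ and let $z_1\to E_1$. Then $\rho_1$ is of order
$(z_1-E_1)^{1/2}$ and $g_1$ has a simple pole, so $\xi_1\to\infty$, whereas
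$\xi_2$, $\xi_3$ and $u(a)$ stay bounded. Thus $\Delta_1/\xi_1\to z_3-z_2\ne0$.
Likewise, if $z_1\to E_1$ and $z_2\to E_2$, then
$\Delta/(\xi_1\xi_2)\to d_3(E_2-E_1)\ne0$.

\emph{Step 2. Configurations provide coordinates.} Given $w\in\R^6$, suppose that
the five vectors
\begin{equation}\label{five}
(1),\quad(w_i),\quad(w_i^2),\quad(E_i),\quad(E_iw_i)
\end{equation}
are independent, and let $p\ne0$ be orthogonal to them. The polynomials
\[
(\alpha,\beta,\chi)=P(z)\sum_i\frac{p_i}{z-E_i}\,(1,w_i,w_i^2)
\]
have degrees at most $3,3,4$, and $\beta^2-\alpha\chi$ vanishes at every $E_i$.
Call $w$ \emph{regular} if moreover $\deg\alpha=3$, $\deg\chi=4$, and the roots
$z_j$ of $\alpha$ are simple and are not roots of $\beta$. In that case scale $p$
so that $\alpha$ is monic. Then $\beta^2-\alpha\chi=\mu^2R$ for unique $\sigma$,
$a$ and $\mu>0$. The numbers $\eta_j=-\beta(z_j)/\mu$ complete a configuration,
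and $\beta/\alpha=\lambda-\mu u$ for a real number $\lambda$. Hence
\begin{equation}\label{coord}
w_i=\lambda-\mu\,u(E_i)\,.
\end{equation}
The smooth map $w\mapsto(a,z_1,z_2,z_3,\lambda,\mu)$ has the smooth left inverse
(\ref{coord}). It is therefore a local coordinate system.

If $p$ is taken to be the vector of signed minors of (\ref{five}), regularity
means that finitely many polynomials in $w$ do not vanish. So the regular points
are open and dense provided that one exists. Take a configuration with
$\Delta_1\ne0$ and put $w_i=u(E_i)$. A linear relation among the vectors
(\ref{five}) says that
\[
b_0+b_1u+b_2u^2+b_3z+b_4zu
\]
vanishes at all the $E_i$. As in Lemma~\ref{motion}, this function equals
$(\nu_0+\nu_1/(z-a))G$ for some $\nu_0,\nu_1$. The double poles give $\nu_1=0$
and $\nu_0=b_2$. The residues then give $b_1+b_4z_j=2b_2\xi_j$. As
$\Delta_1\ne0$, we obtain $b_1=b_2=b_4=0$, and then $b_0=b_3=0$. So the vectors
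are independent. By Lagrange interpolation, $p_i=\alpha(E_i)/P'(E_i)$ produces the
polynomials $\alpha$, $\beta=\alpha u$ and $\chi=(\beta^2-R)/\alpha$. Their degrees
show that $p$ is orthogonal to (\ref{five}). Since $\deg\chi=4$ and
$\beta(z_j)=\eta_j\neq0$, this $w$ is regular.

\emph{Step 3. The equations along a system.} Consider a six-level system which
stays in the regular set, with $\Delta\ne0$. By (\ref{coord}) and
Lemma~\ref{liou}, its $u_i$ satisfy equations (\ref{six}) in any parametrization.
Lemma~\ref{motion}, together with (\ref{nu1}), (\ref{E1}) and (\ref{E2}), gives
\begin{equation}\label{contact}
\dot I_0=I_1\dot a\,,\qquad \dot I_1=J\dot a\,.
\end{equation}

\emph{Step 4. Non-degeneracy.} Adding a constant to all the $w_i$ changes only
$\lambda$. Thus $L_-a=0$, and $da/dx=-Ca$ along every system. By
Lemma~\ref{span}, $Ca$ cannot vanish on an open set, because $a$ is a coordinate.

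Suppose next that the Jacobian vanishes on an open set. The vectors $(d_j/\eta_j)$
and $(1/\eta_j)$ are independent, so $a,I_0,I_1$ have independent differentials,
and locally $J=\Psi(a,I_0,I_1)$. Take a local first integral $\Xi(a,f,f')$ of the
equation $f''=\Psi(a,f,f')$, with $d\Xi\ne0$. By (\ref{contact}),
$\Xi(a,I_0,I_1)$ is constant along all six-level systems. This contradicts
Lemma~\ref{span}.

The Jacobian does not depend on the lower limits $z_j^0$. Let ${\cal U}$ be the
set of regular points at which it, $\Delta$ and $Ca$ are all non-zero. We have
shown that ${\cal U}$ is open and dense. A system through a point of ${\cal U}$
can be parametrized by $a$, with $\tau=-1/(Ca)$. If $f(a)$ is the value of $I_0$
along it, (\ref{contact}) gives (\ref{monge}). By Lemma~\ref{motion} its
coefficients $k_j$ are those of the statement.
\end{proof}

We stress that $I_0,I_1,J$ are special functions which do not involve $f$. Once
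(\ref{monge}) has been inverted, the $w_i$ and $V$ are functions of $a$, of $f$
and of its first five derivatives.

\section{The least number of auxiliary equations}

To show that Theorem~\ref{th6} cannot be extended to seven levels, we must say
which constructions are admitted. The definition below allows any smooth
functions and any auxiliary ordinary differential equations. Questions of this
kind go back to Hilbert \cite{Hil} and Cartan \cite{Car}, and the number we
compute is an analogue of the defect of a control system \cite{FLMR}.

\begin{definition}
An \emph{$N$-level scheme with $r$ auxiliary equations} consists of smooth
functions $W_1,\dots,W_N$, ${\cal V}$, ${\cal T}\ne0$ and
${\cal Q}_1,\dots,{\cal Q}_r$ of the variables
$(t,f,\dot f,\dots,f^{(k)},q_1,\dots,q_r)$, defined on an open set $\Omega$, with
the following property. For every function $f(t)$, possibly vector valued, and
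every solution of $\dot q_l={\cal Q}_l$ which stays in $\Omega$, the functions
$w_i=W_i$ and $V={\cal V}$ satisfy (\ref{sys}) in the variable
$x=\int{\cal T}dt$. The scheme is \emph{degenerate} if, for some $n$, the values
$(V,V',\dots,V^{(n)})$ which it produces form a null set in $\R^{n+1}$.
\end{definition}

A scheme whose potentials lie in a smooth family with finitely many parameters is
degenerate. Non-degeneracy thus expresses that the arbitrary function really
enters the potential. For a given initial solution $w$, Theorem~\ref{thCFR} is a
scheme with $N=1$, $f=\gamma$, $q_1=v$ and ${\cal T}=1$.

\begin{theorem}\label{thopt}
Let $E_1,\dots,E_N$ be distinct. The least number of auxiliary equations in a
non-degenerate $N$-level scheme is $\max(N-6,0)$. Among the schemes with
${\cal T}=1$ it is $\max(N-3,0)$. Both minima are attained by schemes which
produce every germ of smooth potential, up to translation.
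\end{theorem}

\begin{proof}
\emph{Existence.} For $N=6$ fix $w^0\in{\cal U}$ and invert (\ref{monge}) near the
corresponding configuration. Theorem~\ref{th6} gives a scheme with $r=0$. It
produces every germ $V$, since (\ref{sys}) can always be solved locally with
initial value $w^0$.

For $N=3$ and ${\cal T}=1$ use Theorem~\ref{th345}(i), with $f=v$, initial
potential zero and $w_i=i$. Fix generic initial values $\bar w_i(x_0)$. They
determine $v$ and $\kappa=1/\mu$ at $x_0$, and then $v'(x_0)$ through
$\kappa(U+c_0)=1$. The root is simple, so one smooth branch $\kappa(x,v,v')$
produces every germ $\bar V$.

For smaller $N$ we discard levels. For larger $N$ we adjoin one equation
$\dot q={\cal T}({\cal V}-E_i-q^2)$ for each further level.

\emph{Preparation for the lower bounds.} Let a non-degenerate scheme with $N\ge4$
be given. Write $f_j$ for the variable $f^{(j)}$, and first let $f$ be scalar. By
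increasing $k$ we may assume that the functions of the scheme, and the first $r+1$
derivatives of ${\cal V}$ with respect to $x$, do not involve $f_k$. On $\Omega$
put
\[
D=\partial_t+\sum_{j<k}f_{j+1}\partial_{f_j}+\sum_l{\cal Q}_l\partial_{q_l}\,,
\qquad Y_0=\partial_{f_k}\,,\qquad Y_{j+1}=[Y_j,D]\,.
\]
These fields are projectable under the map which forgets $q$. The field $Y_j$
projects to $\partial_{f_{k-j}}$, or to zero if $j>k$. The $\partial_{f_j}$ span an
abelian ideal in the Lie algebra generated by the projections. Consequently:
\begin{quote}
$(*)$ Every iterated bracket of $D$ and the $Y_j$ with at least two factors $Y$
is \emph{vertical}, that is, a combination of
$\partial_{q_1},\dots,\partial_{q_r}$.
\end{quote}

Let $W=(W_1,\dots,W_N)$. We say that a map $\zeta:\Omega\to\mathfrak g$
\emph{represents} a field $Z$ if, at each $p\in\Omega$, the vector $dW_p(Z)$ is the
value of $\zeta(p)$ at $W(p)$. By the chain rule, if $\zeta_1,\zeta_2$ represent
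$Z_1,Z_2$, then
\begin{equation}\label{rule}
Z_1\zeta_2-Z_2\zeta_1+[\zeta_1,\zeta_2]\quad\text{represents}\quad[Z_1,Z_2]\,.
\end{equation}
The field $D$ is represented by ${\cal T}X$, where $X={\cal V}L_--C$, and $Y_0$ is
represented by $y_0=0$. Rule (\ref{rule}) defines representatives $y_j$ of all the
$Y_j$. If
\begin{equation}\label{form}
y_j=a_jX+b_jL_-+c_jL_0\,,
\end{equation}
then (\ref{comm}) gives
\begin{align}
y_{j+1}={}&(Y_j{\cal T}-Da_j)\,X
+({\cal T}Y_j{\cal V}-a_jD{\cal V}-Db_j-{\cal TV}c_j)\,L_-\nonumber\\
&-(Dc_j+2{\cal T}b_j)\,L_0+{\cal T}c_j\,(K-L_+)\,.\label{rec}
\end{align}
So the form (\ref{form}) persists as long as $c_j$ vanishes identically.

Suppose that all the $c_j$ vanish identically. By (\ref{rec}) so do all the $b_j$,
and then ${\cal T}Y_j{\cal V}=a_jD{\cal V}$. Put $\partial={\cal T}^{-1}D$ and
$\widetilde Y_j=Y_j-a_j\partial$. Since $a_{j+1}=Y_j{\cal T}-Da_j$, we have
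\[
\widetilde Y_j{\cal V}=0\,,\qquad
[\widetilde Y_j,\partial]={\cal T}^{-1}\widetilde Y_{j+1}\,.
\]
Induction on $n$ gives $\widetilde Y_j\partial^n{\cal V}=0$ for all $j$ and $n$.
The fields $\widetilde Y_0,\dots,\widetilde Y_k$ are independent, and
$\dim\Omega=k+r+2$. Hence the map
$({\cal V},\partial{\cal V},\dots,\partial^{r+1}{\cal V}):\Omega\to\R^{r+2}$ has
rank at most $r+1$. By Sard's theorem the scheme is degenerate, contrary to our
assumption.

There is therefore a first index $m$ such that $c_m(p)\ne0$ at some point $p$. If
$f$ is vector valued, we form one sequence $Y_j$ for each component. The same rank
count shows that one of the sequences has such an index, and we use that sequence
below.

\emph{A counting inequality.} We pass to a graded Lie algebra, as in Tanaka's
theory of distributions \cite{Tan}. Let $F_0$ be the span of $L_-$ and $L_0$. Let
$F_n$ be spanned by $F_0$ and the iterated brackets of $L_+$ and $K$ with at most
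$n$ factors. By (\ref{comm}) and the Jacobi identity,
$[F_n,F_{n'}]\subset F_{n+n'}$, and the $F_n$ exhaust $\mathfrak g$. The graded Lie
algebra $\mathfrak m=\bigoplus_{n\ge1}F_n/F_{n-1}$ is generated by the classes of
$L_+$ and $K$. These form a basis of $F_1/F_0$ and satisfy (\ref{serre}).

Let $Z_1,Z_2$ be represented by $F_1$--valued maps whose classes $e_1,e_2$ at $p$
form a basis of $F_1/F_0$. By (\ref{rule}), a bracket of $Z_1,Z_2$ with $n$ factors
is represented by an $F_n$--valued map, whose class at $p$ is the same bracket of
$e_1,e_2$. Let $\mathfrak i\subset\mathfrak m$ be spanned by the classes of some
collection of such brackets, all of them vertical. Then $\mathfrak g$ is spanned by
$F_0$, by the representatives of those brackets at $p$, and by
$\dim\mathfrak m/\mathfrak i$ further elements. Evaluate all of them at $W(p)$.
Vertical fields contribute at most $r$ dimensions, so Lemma~\ref{span} yields
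\begin{equation}\label{count}
N\le2+r+\dim\mathfrak m/\mathfrak i\,.
\end{equation}

\emph{The general bound.} Take $Z_1=D$ and $Z_2=Y_{m+1}$. By (\ref{rec}) their
classes are independent at $p$. By $(*)$ we may take as $\mathfrak i$ the ideal
spanned by the brackets which contain $e_2$ at least twice. The quotient is spanned
by $e_1$ and the $\ad_{e_1}^je_2$, $j\ge0$. Write $L_+=ae_1+be_2$ and $K=ce_1+de_2$
in $F_1/F_0$, where $ad-bc\neq0$. Modulo $\mathfrak i$, the relations
(\ref{serre}) become
\[
a^2(ad-bc)\ad_{e_1}^3e_2=0\,,\qquad c^2(ad-bc)\ad_{e_1}^3e_2=0\,.
\]
As $a$ and $c$ are not both zero, $\ad_{e_1}^3e_2\in\mathfrak i$. Thus
$\dim\mathfrak m/\mathfrak i\le4$, and (\ref{count}) gives $r\ge N-6$.

\emph{The bound for ${\cal T}=1$.} Now all the $a_j$ vanish. Hence $y_m$ has values
in $F_0$, and $y_{m+1}\equiv c_m(K-L_+)$ modulo $F_0$. Take $Z_1=Y_{m+1}$ and
$Z_2=[Y_m,Y_{m+1}]$. By (\ref{rule}), $Z_2$ is represented modulo $F_0$ by
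\[
(Y_mc_m)(K-L_+)-c_m^2(K+L_+)\,,
\]
so the two classes are again independent. By $(*)$ every bracket containing $Z_2$
is vertical, including $Z_2$ itself. We may therefore take $\mathfrak i$ of
codimension one, and (\ref{count}) gives $r\ge N-3$.
\end{proof}

In particular, the equation left unsolved in \cite{KT} for four levels cannot be
removed while $x$ is kept as the independent variable. Its removal in
Theorem~\ref{th345}(ii) is due to the enlargement of the group.

\section{Illustrative examples}

We now construct smooth potentials on $\R$ for which the known solutions are bound
states. Both families contain an arbitrary function.

\subsection{P\"oschl--Teller-like potentials with four known levels}

\begin{example}
The four-level transformation takes a simple form if the initial functions are
brought to $\infty,0,1,t^2/p(t)$ and $t=v$ is used as the variable. It can then be
checked directly with Lemma~\ref{liou}. We choose the energies
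$(E_0,E_1,E_2,E_3)=(0,7,12,15)$. For a smooth function $g$ on $[0,2]$ let
\begin{gather*}
p=\tfrac14(15t-18)+t(2-t)g(t)\,,\qquad M=2p-t\dot p\,,\\
Q=7p(p-t^2)+12p(1-t)^2-15(t-p)^2\,,\qquad S=Q-(1-t)(12-5t)M\,.
\end{gather*}
Note that $Q(2)=0$ for every $g$. We assume that $M$, $S$ and $Q/(2-t)$ are
negative on $[0,2]$. This holds whenever $g$ is small in $C^1$, because for $g=0$
\[
M=\tfrac34(5t-12)\,,\qquad S=\frac{Q}{2-t}=-\tfrac34(5t-12)^2\,.
\]
Take
\[
k_0=0\,,\qquad k_3=\frac M{tQ}\,,\qquad k_1=k_3\big(7t^2-12(1-t)^2\big)\,,\qquad
k_2=\frac SQ\,.
\]
The function $u_0=0$ solves (\ref{pencil}) with $E=0$. For $u=1/(y-t)$ that
equation reads
\[
\dot y=k_3\big(7t^2(1-y)+12(1-t)^2y-E(y-t)^2\big)\,.
\]
It is solved by $y=0$, $1$ and $t^2/p$ when $E=7$, $12$ and $15$, respectively.
Lemma~\ref{liou} gives the system $w_n=\lambda-\mu u_n$, where
\begin{gather*}
x=\int_0^t\frac{\sqrt{MS}}{\sqrt t\,|Q|}\,dt\,,\qquad \mu=\sqrt{\frac{tS}M}\,,
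\qquad V=\lambda^2+\frac{d\lambda}{dx}\,,\\
(u_0,u_1,u_2,u_3)=\Big(0,\,-\frac1t,\,\frac1{1-t},\,\frac p{t(t-p)}\Big)\,.
\end{gather*}

The coordinate $x$ is $\sqrt t$ times a smooth positive function on $[0,2)$, and it
diverges logarithmically as $t\to2$. Thus $\sqrt t$ extends to a smooth odd
function of $x\in\R$. Since $M(0)=-9$ and $Q(0)=-216$, the pole of $k_1$ at $t=0$
is $-1/(2t)$, and it cancels that of $\dot\mu/\mu$. Hence $\lambda$ and $\mu$ are
$\sqrt t$ times smooth functions on $[0,2]$, and $V$ is smooth, even and bounded on
$\R$. The odd functions $w_n$ are smooth as maps into $\R\cup\{\infty\}$, so they
are logarithmic derivatives of solutions defined on the whole line.

At $t=2$ we have $S=2M$ and $k_1Q=8M$. It follows that $\mu=2$, $\lambda=-4$ and
$u_n=-n/2$ there. So $w_n\to n-4<0$ as $x\to+\infty$, and by parity all four
solutions are bound states. For small $g$ they have $0,1,2,3$ nodes, and they are
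the four lowest ones. Different functions $g$ give different potentials, since $t$
and $p$ can be recovered from the ratios of the $w_n-w_0$.

For $g=0$ we find $\lambda=-4\tanh x$ and $V=16-20/\cosh^2x$. For polynomial $g$,
the potential is rational in $t$ and the wave functions (\ref{wave}) are elementary
functions of $t$. For instance, $g=-1/4$ gives
\begin{gather*}
4M=13t-36\,,\qquad 4Q=(t-2)(3t^3+25t^2-276t+432)\,,\\
4S=3t^4-46t^3+75t^2+216t-432\,.
\end{gather*}
On $[0,2]$ the cubic factor decreases to $4$ and $4S$ increases to $-20$, so the
sign conditions hold.
\end{example}

\subsection{Deformed reflectionless potentials with six prescribed levels}

\begin{example}
Let $E_i=-\omega_i^2$, where $\omega_1>\dots>\omega_6>0$ are arbitrary. For any
constants $c_j>0$, the solutions of the linear system
\[
\psi_i(x)+\sum_j\frac{c_j\,e^{-(\omega_i+\omega_j)x}}{\omega_i+\omega_j}\,\psi_j(x)
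=e^{-\omega_ix}
\]
are all the bound states, with energies $E_i$, of a smooth and exponentially
decaying potential $V_0$ \cite{KM}. Their logarithmic derivatives satisfy
\[
w_i(0)=-\omega_i+\sum_j\frac{2\omega_jc_j}{\omega_i+\omega_j}+O(|c|^2)\,.
\]
By Cauchy's determinant the linear part is invertible. We can thus choose small
positive $c_j$ with $w(0)\in{\cal U}$. By Theorem~\ref{th6}, near $x=0$ this system
comes from a function $f_0(a)$ on some interval.

Fix a compact subinterval, and replace $f_0$ by $f_0+g$, where $g$ is any smooth
function supported in it and small enough in $C^3$. Equations (\ref{monge}) can
still be inverted, and $k_2k_3$ stays positive. As a function of $a$, the new
system agrees with the old one near both ends of the interval, while the length
$\int|\tau|\,da$ changes by a constant $b$. We continue the new potential by
$V_0(x)$ on the left and by $V_0(x-b)$ on the right.

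The result is a smooth, exponentially decaying potential $V_g$. Its six known
solutions are multiples of $\psi_i(x)$ on the left and of $\psi_i(x-b)$ on the
right, and they have no zeros in between. They are therefore normalizable and have
the same numbers of nodes as before. By Sturm's theorem, $E_1,\dots,E_6$ are the
six lowest levels of $V_g$. Different $g$ give different potentials, because $a$
and $f=I_0$ are functions of the $w_i$.
\end{example}

\section{Conclusions and outlook}

The transformation of \cite{CFR} is the one-energy case of a transformation
governed by the linear system (\ref{cond}). That system gives three levels without
changing the variable, and four or five levels if the variable is changed.
Hyperelliptic integrals give a sixth. In each case the energies are prescribed
freely, an arbitrary function remains, and the generic system is obtained.
Theorem~\ref{thopt} shows that each level after the sixth requires one more
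auxiliary equation.

Two questions are left open. In Theorem~\ref{thopt}, a quadrature which enters the
$w_i$ or the potential counts as an auxiliary equation. We have not decided whether,
for $N\ge7$, there is a non-degenerate scheme whose auxiliary equations are all
quadratures. It would also be useful to describe the behaviour of $f$ where a
six-level system leaves the set ${\cal U}$. This should lead to analytic families
with six bound states, similar to the four-level family of Section 6.1.

\end{document}
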